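\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Linearity of minimal $L^2$ integrals]{Linearity of minimal $L^2$ integrals with negligible weights: a proof by perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bao, Guan, Mi and Yuan that characterizes the linearity of minimal $L^2$ integrals with negligible weights on fibrations over open Riemann surfaces. The only result of $L^2$ theory that we use is the concavity property itself, applied to three perturbations of the data. No earlier result on linearity is assumed, even in dimension one.
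\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideal sheaf $\cI(\varphi)$ of a plurisubharmonic function $\varphi$ consists of the holomorphic germs that are square integrable against $e^{-\varphi}$. Guan and Zhou proved the strong openness of these sheaves \cite{GZ1}, and then used minimal $L^2$ integrals to make it effective \cite{GZ2}. Guan \cite{G} let the domain of integration run through the sublevel sets of the weight, and found that the minimum is concave in a suitable parameter. Measurable gains were admitted by Guan--Yuan \cite{GY1} on Stein manifolds, and by Guan--Mi--Yuan \cite{GMY} on weakly pseudoconvex K\"ahler manifolds.

The borderline case of this concavity governs equality in optimal $L^2$ extension, and in particular in Suita's conjecture. It is the subject of the following problem.

\begin{Problem}[\cite{GY3}]\label{prob}
For which data is the concave function linear?
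\end{Problem}

On an open Riemann surface, the answer is due to Guan--Mi \cite{GM} and Guan--Yuan \cite{GY1} for one point, and to Guan--Yuan \cite{GY3} for finitely many points. Xu--Zhou \cite{XZ} used linearity to study equality in Suita's conjecture and its generalizations. Bao--Guan--Yuan \cite{BGY} treated fibrations over an open Riemann surface when the negligible weight comes from the base, and Bao--Guan--Mi--Yuan \cite{BGMY} allowed that weight to vary along the fibers. This article gives a short proof of the last result, which we now set up.

Let $\Omega$ be an open Riemann surface with Green function $G_\Omega<0$. Let $Y$ be a connected weakly pseudoconvex K\"ahler manifold of dimension $n-1\ge0$, and put $M=\Omega\times Y$. We identify functions and forms on a factor with their pullbacks to $M$, and write $|F|^2=i^{k^2}F\wedge\bar F$ for a $(k,0)$ form $F$. Fix a set $Z=\{z_1,\dots,z_m\}$ of $m$ points of $\Omega$ and numbers $p_j>0$, and put
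\[
Z_0=Z\times Y,\qquad \psi_0=2\sum_{j=1}^mp_jG_\Omega(\cdot,z_j),\qquad \psi=\psi_0+N .
\]
Here the negligible weight $N\le0$ is plurisubharmonic on $M$, and is not identically $-\infty$ on any fiber $\{z_j\}\times Y$. We assume that $\{\psi<-t\}\setminus Z_0$ is weakly pseudoconvex K\"ahler for every $t$.

Let $\varphi=\varphi_1+\varphi_2$, where $\varphi_2$ is plurisubharmonic on $Y$, and $\varphi_1$ is a measurable function on $\Omega$ such that $\varphi_1+\psi$ is plurisubharmonic on $M$. Let $q_j$ be the integer part of the generic Lelong number of $\frac12(\varphi_1+\psi)$ along $\{z_j\}\times Y$, and choose $g_0\in\mathcal O(\Omega)$ with divisor $\sum q_jz_j$. By Siu's decomposition,
\[
\varphi_1+\psi=2\log|g_0|+v
\]
with $v$ plurisubharmonic on $M$. Along $Z_0$ we use the ideal
\[
\cF=\cI(2\log|g_0|+\varphi_2)=g_0\,\cI(\varphi_2)\supset\cI(\varphi+\psi).
\]
Let $\tilde z_j$ be coordinates centered at $z_j$ on disjoint neighborhoods $V_j$, and let $f$ be a holomorphic $(n,0)$ form on $\bigcup V_j\times Y$. A holomorphic $(n,0)$ form $F$ is \emph{admissible} if $F-f\in\mathcal O(K_M)\otimes\cF$ at every point of $Z_0$.

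Finally, let $c>0$ be a function on $(0,\infty)$ such that $c(t)e^{-t}$ is nonincreasing and integrable, and such that $e^{-\varphi}c(-\psi)$ is bounded away from zero on compact subsets of $M\setminus Z_0$. For $t\ge0$ put $h(t)=\int_t^\infty c(s)e^{-s}ds$ and
\[
G(t)=\inf\Big\{\int_{\{\psi<-t\}}|F|^2e^{-\varphi}c(-\psi):\ F\text{ is admissible on }\{\psi<-t\}\Big\}.
\]

\subsection{Main result}

Let $P:\Delta\to\Omega$ be the universal covering, and let $P_*$ denote descent of invariant objects. For $u$ harmonic on $\Omega$, choose $f_u,f_{z_j}\in\mathcal O(\Delta)$ with $|f_u|=P^*e^u$ and $|f_{z_j}|=P^*e^{G_\Omega(\cdot,z_j)}$. Deck transformations multiply these functions by unitary characters $\chi_u$ and $\chi_{z_j}$. Let $\cH$ be the Hilbert space of holomorphic $(n-1,0)$ forms on $Y$ that are square integrable against $e^{-\varphi_2}$.

\begin{Theorem}[{\cite[Theorem 1.2]{BGMY}}]\label{main}
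Suppose that $0<G(0)<\infty$. The function $G(h^{-1}(r))$ is linear on $(0,h(0)]$ exactly when all of the following hold.
\begin{enumerate}
\item $N\equiv0$, that is, $\psi=\psi_0$.
\item There are $f_Y\in\cH\setminus\{0\}$, constants $a_j\ne0$ and integers $k_j\ge0$ such that $f-a_j\tilde z_j^{k_j}d\tilde z_j\wedge f_Y$ lies in $\mathcal O(K_M)\otimes\cI(\varphi+\psi)$ along $\{z_j\}\times Y$ for each $j$.
\item $\varphi_1+\psi_0=2\log|g|+2\sum_jG_\Omega(\cdot,z_j)+2u$ for a harmonic function $u$ and some $g\in\mathcal O(\Omega)$ with $\ord_{z_j}g=k_j$.
\item $\prod_j\chi_{z_j}=\chi_{-u}$.
\item There is a constant $c_0\neq0$ such that, for each $j$,
\[
\lim_{z\to z_j}\frac{a_j\tilde z_j^{k_j}d\tilde z_j}{gP_*\Big(f_u\big(\prod_lf_{z_l}\big)\sum_lp_l\,df_{z_l}/f_{z_l}\Big)}=c_0 .
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof in \cite{BGMY} establishes an optimal jet extension theorem on $M$ in order to obtain (1). It then quotes the characterization in \cite{BGY}, which builds on the one-dimensional theory of \cite{GY3}. We use none of these results. Instead we apply the concavity property to three perturbations.
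\begin{itemize}
\item Perturbing the gain shows that one form is minimal on all sublevel sets (Lemma \ref{common}).
\item Replacing $\psi$ by $\psi_0$ gives $N\equiv0$ (Section \ref{secN}).
\item Adding $\varepsilon b$ to the weight, with $b$ harmonic, identifies the minimal form (Proposition \ref{rigid}).
\end{itemize}
The last step is the main new point. Since $\varepsilon$ may have either sign, the concavity inequality can be differentiated into a mean value identity. Together with the maximum principle, this identity yields conditions (2)--(5) all at once. The curvature of the weight, the characters and the constants at the different poles need no separate arguments.
\end{Remark}

\begin{Remark}
The conclusion of Lemma \ref{common} is known (\cite[Corollary 1.4]{GMY}; see also \cite{GM,GY1,XZ}); we deduce it from concavity alone. The comparison of $\psi$ with $\psi_0$, and the truncation used in it, are ideas of \cite{BGMY}. The limit of circle averages in that step is an elementary case of a lemma that \cite{BGMY} attributes to Zhou and Zhu. Linearity is already tested by a change of weight in \cite{GY1,GY3}, where part of the curvature is removed. The other results of \cite{BGMY}, such as those on infinite sets and on products of Riemann surfaces, are not treated here.
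\end{Remark}

\section{Preparations I: Minimal $L^2$ integrals}

From now on we write
\[
\rho(t)=c(t)e^{-t},\qquad \Phi=\varphi+\psi,\qquad D_t=\{\psi<-t\},\qquad \|F\|_t^2=\int_{D_t}|F|^2e^{-\Phi}\rho(-\psi).
\]
Thus $G(t)$ is the infimum of $\|F\|_t^2$ over admissible forms on $D_t$.

\subsection{The concavity property}

We quote the theorem that underlies Problem \ref{prob}.

\begin{Theorem}[{\cite[Theorem 1.2 and Remark 1.3]{GMY}}]\label{concave}
Let $S$ be an analytic subset of a complex manifold $X$. Let $\Psi<-t_0$ and $\Theta$ be plurisubharmonic on $X$, with $\Psi=-\infty$ on $S$. Let $\varrho$ be positive, nonincreasing and integrable on $(t_0,\infty)$. Assume that every $\{\Psi<-t\}\setminus S$ is weakly pseudoconvex K\"ahler, and that $e^{-\Theta}\varrho(-\Psi)$ is bounded away from zero on compact subsets of $X\setminus S$. Fix ideals $\mathcal J_x\supset\cI(\Theta)_x$ for $x\in S$, and a holomorphic form $f$ of top degree near $S$. For $t\ge t_0$ let $E(t)$ be the infimum of
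\[
\int_{\{\Psi<-t\}}|F|^2e^{-\Theta}\varrho(-\Psi)
\]
over holomorphic forms $F$ congruent to $f$ modulo $\mathcal J$ along $S$. If $E\not\equiv\infty$, then $E(t)$ is a finite concave function of $\int_t^\infty\varrho$, and it tends to $0$ as $t\to\infty$.
\end{Theorem}

In \cite{GMY} the weight is $\Theta-\Psi$, the gain is $e^t\varrho(t)$, and $t_0=-\sup\Psi$. A smaller $t_0$ only adds an interval on which $E$ is constant. If $X$ is disconnected one sums over its components, and a component on which all the ideals are trivial contributes $0$. We use only the following consequence:
\begin{equation}\label{mono}
E(t)\Big/\int_t^\infty\varrho\quad\text{is nondecreasing on }[t_0,\infty).
\end{equation}
When $\Psi=\psi_0$ the pseudoconvexity assumption is automatic, because open Riemann surfaces are Stein.

We also use a standard compactness argument. A sequence of admissible forms that is locally bounded in $L^2$ away from $Z_0$ is locally uniformly bounded, by the maximum principle on small discs about the $z_j$. A subsequence therefore converges locally uniformly. Its limit is admissible, since ideals of germs are closed under such limits \cite{GR}. With Fatou's lemma, this shows that all the finite infima considered below are attained. The minimizer is unique. It is characterized by being orthogonal to all forms of finite norm that lie in the ideal.

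\subsection{Perturbing the gain}

Since $G(t)\to0$ as $t\to\infty$, linearity in Theorem \ref{main} means that $G=\kappa h$ for a constant $\kappa>0$.

\begin{Lemma}\label{common}
Suppose that $G=\kappa h$ with $\kappa>0$, and let $F$ be the minimizer on $D_0=M$. Then $F$ is the minimizer on every $D_t$. Consequently, for every Borel function $a\ge0$,
\begin{equation}\label{push}
\int_M|F|^2e^{-\Phi}a(-\psi)=\kappa\int_0^\infty a(s)\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
Let $F^t$ be the minimizer on $D_t$. The function $\theta=1/(1+\rho)$ is nondecreasing, lies in $(0,1)$, and tends to $1$. Replace $\rho$ by the nonincreasing function $\tilde\rho=(1+\theta)\rho$, and let $\tilde G$ and $\tilde h$ be the corresponding quantities. We have $\tilde G\le2G$ and $\tilde h(T)/h(T)\to2$ as $T\to\infty$. Hence \eqref{mono} gives $\tilde G\le\kappa\tilde h$.

For $0<\lambda<1$ the set $\{\theta>\lambda\}$ is a half-line. Its endpoint $s_\lambda$ tends to $\infty$ as $\lambda\to1$. If $F'$ is the $\tilde\rho$-minimizer on $D_t$, then
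\[
\tilde G(t)\ge\|F'\|_t^2+\int_0^1\|F'\|^2_{\max(t,s_\lambda)}d\lambda
\ge\kappa h(t)+\kappa\int_0^1h(\max(t,s_\lambda))\,d\lambda=\kappa\tilde h(t).
\]
So equality holds throughout. Thus $F'=F^t$, and $F^t=F^{s_\lambda}$ on $D_{s_\lambda}$ for almost every $\lambda$ with $s_\lambda\ge t$. Using the same $\lambda$ for $t$ and for $0$, we find that $F^t=F$ near $Z_0$.

Let $D_t'$ be the union of the components of $D_t$ that meet $Z_0$. Then $F^t=F$ on $D_t'$, while $F^t=0$ on the other components by minimality. Hence $G(t)$ is the integral of $|F|^2e^{-\Phi}\rho(-\psi)$ over $D_t'$.

Suppose that a component $W$ of $D_t$ misses $Z_0$. For $0\le s\le t$, split $G(s)$ into the integrals over $D_s'\cap W$ and $D_s'\setminus W$. Both are nonincreasing in $s$. The set $D'_s\cap W$ is always either $W$ or empty; it is $W$ for $s=0$ and empty for $s=t$. As $F\not\equiv0$, the first integral has a jump, contradicting the continuity of $G$. Therefore $D_t'=D_t$ and $F^t=F$.

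The image of the measure $|F|^2e^{-\Phi}\rho(-\psi)$ under $-\psi$ now gives mass $\kappa h(t)$ to each interval $(t,\infty)$. It therefore equals $\kappa\rho(s)\,ds$, which proves \eqref{push}.
\end{proof}

\section{Preparations II: Open Riemann surfaces}

\subsection{Green functions}

We use classical potential theory freely; see \cite{CC}. Put $\Omega_t=\{\psi_0<-t\}\subset\Omega$. The function $\psi_0$ is the largest negative subharmonic function with poles of at least the given strengths at the $z_j$, and it is bounded outside any neighborhood of $Z$.

Choose disjoint coordinate discs $U_j$ about the $z_j$, with coordinate $w$, on which $\psi_0=2p_j\log|w|$. For large $T$, the set $\Omega_T$ is the union of the discs $\{|w|<e^{-T/2p_j}\}\subset U_j$. Writing $\Av$ for an average, we have in polar coordinates
\begin{equation}\label{polar}
\int_{\Omega_T\cap U_j}B\,a(-\psi_0)\Big|\frac{dw}w\Big|^2=\frac{2\pi}{p_j}\int_T^\infty a(s)\,\Av_{|w|=e^{-s/2p_j}}(B)\,ds
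\end{equation}
for nonnegative functions $B$ and $a$. The form $\partial\psi_0$ is meromorphic on $\Omega$. Its only poles are simple ones at the $z_j$, with residues $p_j$.

\begin{Lemma}\label{residue}
Let $t\ge0$, and let $\eta$ be a meromorphic $1$-form on $\Omega_t$ such that $\eta-\partial\psi_0$ is holomorphic. Then
\[
\int_{\Omega_t}|\eta|^2\rho(-\psi_0)\ge2\pi\Big(\sum_jp_j\Big)h(t),
\]
and equality holds for $\eta=\partial\psi_0$.
\end{Lemma}

\begin{proof}
We may assume that the integral is finite. Exhaust $\Omega$ by smoothly bounded, relatively compact domains containing $Z$. Let $\psi_k$ ($k\ge1$) be the analogue of $\psi_0$ on the $k$-th domain, extended by $0$. Then $\psi_k$ decreases to $\psi_0$, $\partial\psi_k\to\partial\psi_0$ off $Z$, and $0\le\psi_k-\psi_0\le C$ uniformly in $k$.

Let $a\ge0$ be continuous with compact support in $(t,\infty)$, and put $I=2\pi(\sum p_j)\int a$. The function $\int_0^{-\psi_k}a$ has compact support in $\Omega_t$ and equals $\int a$ near $Z$. The Cauchy--Green formula gives
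\[
\int a(-\psi_k)\,i\eta\wedge\bar\partial\psi_k=I=\int a(-\psi_k)|\partial\psi_k|^2 .
\]
By the Cauchy--Schwarz inequality, $\int a(-\psi_k)|\eta|^2\ge I$. All the functions $a(-\psi_k)$ vanish outside one set $\{t<-\psi_0<T\}$, on which $|\eta|^2$ is integrable. Dominated convergence and Fatou's lemma therefore give
\[
\int a(-\psi_0)|\eta|^2\ge 2\pi\Big(\sum_jp_j\Big)\int a\ge\int a(-\psi_0)|\partial\psi_0|^2 .
\]
These are inequalities between locally finite measures on $(t,\infty)$, so they also hold for $a=\rho$ on that interval. Both assertions follow.
\end{proof}

The next lemma solves the Dirichlet problem on $\Omega_t$, whose boundary need not be compact.

\begin{Lemma}\label{dirichlet}
Let $\tau\ge0$ be smooth, with compact support in $\Omega$ disjoint from the zeros and poles of $\partial\psi_0$. There are a constant $C$ and bounded harmonic functions $b_t\ge0$ on $\Omega_t$, for $t>0$, such that
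\[
|b_t-\tau|\le C(e^{-t}-e^{\psi_0}),\qquad
2\pi\int_0^\infty\sum_jp_jb_t(z_j)\,dt=\int_\Omega\tau\,|\partial\psi_0|^2 .
\]
\end{Lemma}

\begin{proof}
Let $G_{\Omega_t}$ be the Green function of $\Omega_t$, taken to be $0$ for points in different components. Put
\[
b_t(z)=\tau(z)-\frac1\pi\int_{\Omega_t}G_{\Omega_t}(z,\cdot)\,\ddb\tau,\qquad
\Pi(z)=\frac1\pi\int_{\Omega_t}|G_{\Omega_t}(z,\cdot)|\,|\ddb\tau| .
\]
Off $Z$ we have $\ddb e^{\psi_0}=e^{\psi_0}|\partial\psi_0|^2$, so $|\ddb\tau|\le C\,\ddb e^{\psi_0}$ for some $C$. A positive superharmonic function dominates the Green potential of its Riesz measure. Hence
\[
|b_t-\tau|\le\Pi\le C(e^{-t}-e^{\psi_0}).
\]
Thus $b_t$ is bounded and harmonic. Since $-b_t$ is a harmonic minorant of the potential $\Pi$, we have $b_t\ge0$.

The function $\psi^t=2\sum p_jG_{\Omega_t}(\cdot,z_j)$ equals $\psi_0+t$ on $\Omega_t$. Indeed, $\psi^t\ge\psi_0+t$ by the extremal property on $\Omega_t$. So $\psi^t-t$, extended by $\psi_0$ outside $\Omega_t$, is negative and subharmonic, and the extremal property on $\Omega$ gives the reverse inequality. Consequently
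\[
2\pi\sum_jp_jb_t(z_j)=\int_\Omega\max(-t-\psi_0,0)\,\ddb\tau .
\]
The integral of the right side over $t>0$ is $\int\frac12\psi_0^2\,\ddb\tau=\int\tau|\partial\psi_0|^2$.
\end{proof}

\subsection{Perturbing the weight}

\begin{Proposition}\label{rigid}
Let $\phi$ be subharmonic on $\Omega$, with $\cI(\phi)\subset(g_0)$ at each $z_j$, and let $\xi\not\equiv0$ be a holomorphic $1$-form on $\Omega$. Suppose that, for every $t\ge0$, the form $\xi$ minimizes $\int_{\Omega_t}|\cdot|^2e^{-\phi}\rho(-\psi_0)$ among holomorphic forms congruent to $\xi$ modulo $g_0$, and that the minimum is $\kappa h(t)$. Then $\xi=\gamma\,\partial\psi_0$, where $\gamma\in\mathcal O(\Omega)$ vanishes on $Z$ and $2\log|\gamma|-\phi$ is constant.
\end{Proposition}

\begin{proof}
Let $\nu$ be the measure $|\xi|^2e^{-\phi}$. In integrals over subsets of $\Omega$ we abbreviate $\rho(-\psi_0)$ to $\rho$. As in Lemma \ref{common}, the image of $\nu$ under $-\psi_0$ is $\kappa\,ds$. Choose $T_k\to\infty$ so that the limits
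\[
\kappa_j=\lim_{k\to\infty}\frac1{h(T_k)}\int_{\Omega_{T_k}\cap U_j}\rho\,d\nu
\]
exist. Their sum is $\kappa$.

\emph{Step 1: a mean value identity.} We claim that, for $t>0$ and every bounded real harmonic function $b$ on $\Omega_t$,
\begin{equation}\label{mean}
\int_{\Omega_t}b\,\rho\,d\nu=h(t)\sum_j\kappa_jb(z_j).
\end{equation}
For $|\varepsilon|\le1$ and $T\ge t$, let $E_\varepsilon(T)$ be the minimum on $\Omega_T$ when $\phi$ is replaced by $\phi+\varepsilon b$. This weight is subharmonic on $\Omega_t$ for both signs of $\varepsilon$, and it has the same multiplier ideal as $\phi$. By \eqref{mono}, with $\xi$ as a competitor on $\Omega_{T_k}$,
\[
\frac{E_\varepsilon(t)}{h(t)}\le\lim_{k\to\infty}\frac1{h(T_k)}\int_{\Omega_{T_k}}e^{-\varepsilon b}\rho\,d\nu=\sum_j\kappa_je^{-\varepsilon b(z_j)} .
\]
On the other hand, any competitor of finite norm on $\Omega_t$ is $\xi+\eta$, with $\eta\perp\xi$ for the unperturbed norm $\|\cdot\|$. Its perturbed integral exceeds that of $\xi$ by
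\[
2\operatorname{Re}\big\langle(e^{-\varepsilon b}-1)\xi,\eta\big\rangle+\|e^{-\varepsilon b/2}\eta\|^2
\ge-C_1|\varepsilon|\,\|\eta\|+C_2\|\eta\|^2\ge-C_3\varepsilon^2,
\]
where the $C_i>0$ do not depend on $\varepsilon$ or $\eta$. Thus
\[
h(t)\sum_j\kappa_je^{-\varepsilon b(z_j)}-\int_{\Omega_t}e^{-\varepsilon b}\rho\,d\nu+C_3\varepsilon^2\ge0 .
\]
The left side vanishes at $\varepsilon=0$, so its derivative vanishes there too. This is \eqref{mean}.

\emph{Step 2: a pointwise inequality.} Put $\beta=\min_j\kappa_j/(2\pi p_j)$. We claim that
\begin{equation}\label{lower}
|\xi|^2e^{-\phi}\ge\beta\,|\partial\psi_0|^2\quad\text{almost everywhere.}
\end{equation}
Take $\tau$ and $b_t$ as in Lemma \ref{dirichlet}. The image of $\tau\nu$ under $-\psi_0$ has a bounded density $R(s)$. Apply \eqref{mean} to $b_t$ on $\Omega_t$ and on $\Omega_{t+\delta}$, and subtract. Since $|b_t-\tau|\le C\delta$ on $\Omega_t\setminus\Omega_{t+\delta}$, we obtain
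\[
\int_t^{t+\delta}R(s)\rho(s)\,ds=\Big(\sum_j\kappa_jb_t(z_j)+O(\delta)\Big)\int_t^{t+\delta}\rho(s)\,ds .
\]
By Lebesgue's differentiation theorem, $R(t)=\sum\kappa_jb_t(z_j)$ for almost every $t$. As $b_t\ge0$,
\[
\int\tau\,d\nu=\int_0^\infty R(t)\,dt\ge2\pi\beta\int_0^\infty\sum_jp_jb_t(z_j)\,dt=\beta\int\tau|\partial\psi_0|^2 .
\]
The zeros and poles of $\partial\psi_0$ are discrete, so \eqref{lower} follows.

\emph{Step 3: the maximum principle.} Say $\beta=\kappa_1/(2\pi p_1)$. For large $t$ the indicator function of $U_1$ is harmonic on $\Omega_t$. By \eqref{mean} and \eqref{polar},
\[
\int_{\Omega_t\cap U_1}\rho\,d\nu=\kappa_1h(t)=\beta\int_{\Omega_t\cap U_1}\rho\,|\partial\psi_0|^2 .
\]
So $\beta>0$, and equality holds in \eqref{lower} almost everywhere near $z_1$.

Let $\gamma$ be the meromorphic function $\xi/\partial\psi_0$, which vanishes on $Z$. The function $\phi-2\log|\gamma|+\log\beta$ is subharmonic on the connected set $\{\gamma\ne0\}$. It is nonpositive by \eqref{lower}, and it takes the value $0$ near $z_1$. Hence it vanishes identically. Since $\phi$ is locally bounded above, $\gamma$ has no poles, and $2\log|\gamma|=\phi+\log\beta$ on all of $\Omega$.
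\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A reformulation}

Conditions (1)--(5) together are equivalent to the following statement.
\begin{itemize}
\item[$(*)$] $N\equiv0$, and there are $\gamma\in\mathcal O(\Omega)$ vanishing on $Z$ and $\sigma\in\cH\setminus\{0\}$ such that $\varphi_1+\psi_0=2\log|\gamma|$ and $\gamma\,\partial\psi_0\wedge\sigma$ is admissible.
\end{itemize}
To see this, note first that $\partial\psi_0=P_*(\sum p_l\,df_{z_l}/f_{z_l})$. Also, if $N\equiv0$ and $\varphi_1+\psi_0=2\log|\gamma|$, then $q_j=\ord_{z_j}\gamma$ and $\cF=\cI(\varphi+\psi)$ along $Z_0$.

Assume (1)--(5). By (4), the function $\gamma=gP_*(f_u\prod f_{z_l})$ is well defined. By (3), $2\log|\gamma|=\varphi_1+\psi_0$ and $q_j=k_j+1$. By (5), $a_j\tilde z_j^{k_j}d\tilde z_j-c_0\gamma\,\partial\psi_0$ vanishes to order at least $q_j$ at $z_j$. So (2) gives $(*)$ with $\sigma=c_0f_Y$.

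Conversely, assume $(*)$, and choose $g_1\in\mathcal O(\Omega)$ with divisor $\sum z_j$. Put
\[
g=\gamma/g_1,\qquad u=\log|g_1|-\sum_jG_\Omega(\cdot,z_j),\qquad f_u=P^*g_1\Big/\prod_lf_{z_l}.
\]
Let $a_j\tilde z_j^{k_j}d\tilde z_j$ be the leading term of $\gamma\,\partial\psi_0$ at $z_j$. Then (1)--(5) hold with $f_Y=\sigma$ and $c_0=1$.

\subsection{Sufficiency}

Assume $(*)$, and let $F'$ be admissible on $D_t=\Omega_t\times Y$ with finite norm. Away from $Z_0$ the form $F'/\gamma$ is locally square integrable, hence holomorphic. Near $Z_0$ the form $F'/\gamma-\partial\psi_0\wedge\sigma$ is holomorphic, by admissibility. So, for each $y$ with $\sigma(y)\neq0$, Lemma \ref{residue} applies to the $1$-form $\eta_y=F'(\cdot,y)/(\gamma\,\sigma(y))$. This gives
\[
\|F'\|_t^2=\int_Y\Big(\int_{\Omega_t}|\eta_y|^2\rho(-\psi_0)\Big)|\sigma|^2e^{-\varphi_2}\ge2\pi\Big(\sum_jp_j\Big)\|\sigma\|_{\cH}^2\,h(t),
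\]
with equality for $F'=\gamma\,\partial\psi_0\wedge\sigma$. Hence $G$ is a constant multiple of $h$.

\subsection{Necessity: the negligible weight vanishes}\label{secN}

Suppose that $G=\kappa h$ with $\kappa>0$, and let $F$ be the form in Lemma \ref{common}. By \eqref{push},
\begin{equation}\label{abel}
\int_M|F|^2e^{-\Phi+\varepsilon\psi}=\kappa/\varepsilon\qquad(\varepsilon>0).
\end{equation}
For $\varepsilon=1$ this says that $\int_M|F|^2e^{-\varphi_1-\varphi_2}=\kappa$.

In a coordinate disc of $\Omega$, write $F=dz\wedge F_z$, where $F_z$ is a form on $Y$. The function $\varphi_1$ is locally integrable, being almost everywhere a difference of plurisubharmonic functions on $M$. Let $\Delta'$ be a small disc centered at $z$. The subharmonicity of $\zeta\mapsto\log|F_\zeta(y)|^2$ and Jensen's inequality give
\[
|F_z(y)|^2\le e^{\Av_{\Delta'}\varphi_1}\,\Av_{\zeta\in\Delta'}\big(|F_\zeta(y)|^2e^{-\varphi_1(\zeta)}\big).
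\]
Hence, for every compact subset $K$ of the coordinate disc,
\begin{equation}\label{dom}
\int_Y\sup_{z\in K}|F_z|^2e^{-\varphi_2}<\infty .
\end{equation}

\emph{Step 1: a lower bound for $\kappa$.} On $U_j\times Y$ write
\[
F=g_0\,\frac{dw}w\wedge A_j(w),\qquad A_j(w)=w^kB(w),
\]
where $k\in\mathbb Z$, $B$ is holomorphic and $B(0)\not\equiv0$ on $Y$. Put $v^r(y)=\max_{|w|\le r}v(w,y)$. Since $|B|^2e^{\varepsilon N}$ is subharmonic in $w$, the part of \eqref{abel} over $\{|w|<r\}\times Y$ is at least
\[
\int_{|w|<r}|w|^{2k+2\varepsilon p_j}\Big|\frac{dw}w\Big|^2\cdot\int_Y|B(0)|^2e^{\varepsilon N(z_j,\cdot)-v^r-\varphi_2}.
\]
The second factor is positive, because $N(z_j,\cdot)>-\infty$ almost everywhere. If $k<0$, the first factor is infinite for small $\varepsilon$, contradicting \eqref{abel}. So $A_j$ is holomorphic.

The same estimate now applies with $k=0$ and $B=A_j$, and the first factor becomes $2\pi r^{2\varepsilon p_j}/(\varepsilon p_j)$. Sum over $j$, multiply by $\varepsilon$, and let first $\varepsilon\to0$ and then $r\to0$. Fatou's lemma gives
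\begin{equation}\label{slope}
\sum_j\frac{2\pi}{p_j}\int_Y|A_j(0)|^2e^{-v(z_j,\cdot)-\varphi_2}\le\kappa .
\end{equation}

\emph{Step 2: comparison with $\psi_0$.} For $l\ge1$ put
\[
v_l=\max(v,-l),\qquad\Phi_l=2\log|g_0|+v_l+\varphi_2,
\]
so that $\cI(\Phi_l)=\cF$ along $Z_0$. Fix $y$, and let $v_l^r$ be the maximum of $v_l(\cdot,y)$ on $\{|w|\le r\}$. Then $v_l^r\to v_l(z_j,y)$ as $r\to0$, and the sub-mean value inequality gives
\[
0\le\Av_{|w|=r}\big(e^{-v_l}-e^{-v_l^r}\big)\le e^l\Av_{|w|=r}(v_l^r-v_l)\le e^l\big(v_l^r-v_l(z_j,y)\big)\longrightarrow0 .
\]
So the circle averages of $|A_j|^2e^{-v_l}$ tend to its value at $w=0$. For $r\le r_0$ they are bounded by $e^l\sup_{|w|=r_0}|A_j|^2$, which is integrable against $e^{-\varphi_2}$ by \eqref{dom}. Dominated convergence, \eqref{polar} and \eqref{slope} yield
\[
\lim_{T\to\infty}\frac1{h(T)}\int_{\Omega_T\times Y}|F|^2e^{-\Phi_l}\rho(-\psi_0)
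=\sum_j\frac{2\pi}{p_j}\int_Y|A_j(0)|^2e^{-v_l(z_j,\cdot)-\varphi_2}\le\kappa .
\]
Apply \eqref{mono} with $\Psi=\psi_0$ and $\Theta=\Phi_l$. We obtain an admissible form on $M$ whose integral against $e^{-\Phi_l}\rho(-\psi_0)$ is at most $\kappa h(0)$. These weights increase with $l$. By compactness and Fatou's lemma, there is an admissible form $F'$ on $M$ with
\[
\int_M|F'|^2e^{-\Phi}\rho(-\psi_0)\le\kappa h(0)=G(0)\le\int_M|F'|^2e^{-\Phi}\rho(-\psi).
\]
Since $F'\not\equiv0$ and $\rho(-\psi)\le\rho(-\psi_0)$, it follows that $\rho(-\psi)=\rho(-\psi_0)$ almost everywhere.

Suppose that $N\not\equiv0$. By the maximum principle $N<0$ everywhere, so $N\le-\delta<0$ near some point of $Z_0$. Then $\rho(s+\delta)=\rho(s)$ for almost every large $s$. This is impossible for a positive integrable function. Hence $N\equiv0$.

\subsection{Necessity: reduction to the base}

Now $D_t=\Omega_t\times Y$, and $\phi=\varphi_1+\psi_0$ is subharmonic on $\Omega$, with $\cI(\phi)\subset(g_0)$ at each $z_j$. Let $(\sigma_\alpha)$ be an orthonormal basis of $\cH$. By \eqref{dom}, each $F_z$ lies in $\cH$, and $\xi_\alpha=\langle F_z,\sigma_\alpha\rangle\,dz$ is a holomorphic $1$-form on $\Omega$. Put
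\[
G_\alpha(t)=\int_{\Omega_t}|\xi_\alpha|^2e^{-\phi}\rho(-\psi_0).
\]
Let $\eta$ be a holomorphic $1$-form of finite norm on $\Omega_t$ that is divisible by $g_0$. Then $\eta\wedge\sigma_\alpha$ lies in $\mathcal O(K_M)\otimes\cF$ along $Z_0$. It is therefore orthogonal to $F$ on $D_t$, which means that $\eta\perp\xi_\alpha$ on $\Omega_t$. Thus $\xi_\alpha$ is the minimizer in its class modulo $g_0$ on every $\Omega_t$.

By \eqref{mono}, each $G_\alpha/h$ is nondecreasing. By Parseval's identity, $\sum_\alpha G_\alpha/h=\kappa$. So each $G_\alpha/h$ is constant, and Proposition \ref{rigid} applies to every nonzero $\xi_\alpha$.

Holomorphic functions with proportional moduli are proportional. Hence there is a single $\gamma\in\mathcal O(\Omega)$, vanishing on $Z$, such that $2\log|\gamma|=\phi$ and $\xi_\alpha=c_\alpha\gamma\,\partial\psi_0$ for constants $c_\alpha$. Therefore
\[
F=\gamma\,\partial\psi_0\wedge\sigma,\qquad\sigma=\sum_\alpha c_\alpha\sigma_\alpha\in\cH\setminus\{0\}.
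\]
Since $F$ is admissible, $(*)$ holds. This completes the proof of Theorem \ref{main}. \qed

\end{document}
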